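\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\thispagestyle{empty}
\centerline{\large\bf An Associative Star Product As A Regulator To All Orders}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an associative and field-independent star product on $R^4$ which
reproduces the counter terms of the $\phi^4$ theory to all orders. Ydri obtained
them at two loops, from a product which is nonassociative and depends on the
field. Our product has an associative noncommutative extension which is itself a
regulator: the $\phi^4$ action, written with the renormalized mass and coupling
and with no cutoff or counter terms, gives only convergent graphs. We prove that
its commutative limit is the ordinary renormalized theory at every order. In both
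results the renormalized field is an explicit linear transform of the field in the
action. Finally we show that, with such transforms, a local associative product
which reproduces the counter terms exactly must be commutative and determines the
coupling renormalization. It follows that a single product of this kind cannot
renormalize a general theory with two couplings.
\end{abstract}

\section{Introduction}

In noncommutative geometry a space is specified by an algebra \cite{connes}, and
its structure at short distances can be changed by changing the product. One of the
oldest reasons for doing so is the hope that the new product will remove the
infinities of quantum field theory \cite{snyder,dfr}. The simplest test is the
Euclidean action
\begin{equation}
S_*[\hat\phi]=\int d^4x\Big[\frac12\partial_\mu\hat\phi*\partial_\mu\hat\phi
+\frac{m^2}{2}\hat\phi*\hat\phi
+\frac{\lambda}{4!}(\hat\phi*\hat\phi)*(\hat\phi*\hat\phi)\Big],
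\label{Sstar}
\end{equation}
which differs from the classical $\phi^4$ action only through the product.

The known results on this action are mostly negative. For the Moyal product the
planar graphs diverge as usual \cite{filk} and the nonplanar ones show UV-IR mixing
\cite{mrs}. The same is true of all translation-invariant associative products
\cite{glv,varshovi}. A cutoff function can be built into such a product
\cite{aags}, but it is a mere field redefinition if it has no zeros, and a sharp
cutoff destroys associativity \cite{lv}. Divergences persist also for the
position-dependent products of \cite{ggr}. The models of \cite{gw,gmrt}, which
have an extra term in the action, are renormalizable but not finite. The
commutative limit proposed for the second one uses a separate cutoff and
interpolating counter terms \cite{mrt}. Finite theories on quantum Minkowski space
were obtained in \cite{bdfp,dmp} by smearing the Wick monomials. These authors
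leave open whether a finite renormalization gives back the usual renormalized
series in the commutative limit.

A different proposal was made by Ydri \cite{ydri}. He keeps $m$ and $\lambda$ in
(\ref{Sstar}) at their renormalized values, lets the product depend on $\hbar$,
and asks that (\ref{Sstar}) be equal to the usual action with its counter terms,
\begin{equation}
S_Z[\phi]=\int d^4x\Big[\frac{Z_3}{2}(\partial_\mu\phi)^2+\frac{Z_2m^2}{2}\phi^2
+\frac{Z_1\lambda}{4!}\phi^4\Big],\qquad Z_i=1+\sum_{l\geq1}\hbar^lZ_i^{(l)}.
\label{SZ}
\end{equation}
He solves this condition at two loops and conjectures that renormalization is in
general the same thing as quantization of space-time. His product is not
associative. It also depends on the field $\phi$, through ratios of functionals of
$\phi$, so that each field configuration lives on a different space. The $Z_i$
have to be supplied by some other regularization.

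In this paper we insist on one associative algebra for all field configurations.
We use instead the freedom in the ordering prescription which assigns operators to
functions, and we allow this prescription to break translation invariance. We
obtain three results.
\begin{itemize}
\item[(A)] An associative, field-independent product, given in closed form,
reproduces the counter terms to all orders.
\item[(B)] A noncommutative extension of this product, still associative and
field-independent, makes every graph of (\ref{Sstar}) convergent. The commutative
limit exists at every order and is the ordinary renormalized $\phi^4$ theory.
\item[(C)] A local associative product which reproduces the counter terms through
$N$ loops has vanishing commutators through order $\hbar^{\lfloor N/2\rfloor}$. It
cannot be translation-invariant, and it determines $Z_1/Z_3^2$.
\end{itemize}
In all three, $\phi$ and $\hat\phi$ are related by a linear map. We show that some
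such map is needed, and that no such map can do the work of the product. To our
knowledge (B) is the first example of an associative product on $R^4$ which both
regulates and renormalizes (\ref{Sstar}). Results (A) and (B) prove the proposal of
\cite{ydri} for the $\phi^4$ theory in this form. Result (C) shows that the counter
terms come from the symmetric part of the product, and that this form of the
conjecture fails for general theories.

The plan is the following. In section 2 we introduce the two operators out of which
the product is made. In section 3 we define the quantum space-time $QR^4$ and find
its commutation relations and its trace. In section 4 we derive (A), prove (B) by
the flow equation method of \cite{polchinski,kks}, and prove (C). Section 5 gives
our conclusions. Throughout, $m>0$ and $\lambda>0$, and all quantities are formal
power series in $\hbar$, as they are in \cite{ydri}.

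\section{The Star Product}

\subsection{Associativity}

The relations used in \cite{ydri} are $[X^\mu,X^\nu]=i\theta^{\mu\nu}R$ with $R$ not
central. For invertible $\theta$ they cannot hold in an associative algebra. Indeed
the Jacobi identity for $v^\rho=[X^\rho,R]$ reads
$\theta^{\mu\nu}v^\rho+\theta^{\nu\rho}v^\mu+\theta^{\rho\mu}v^\nu=0$, and
contraction with $(\theta^{-1})_{\nu\mu}$ gives $2v^\rho=0$. We therefore put the
dependence on $x$ in the symmetric part of the product.

Let $\cA$ be the space of series in $\hbar$ whose coefficients are sums of a
polynomial and a Schwartz function on $R^4$. Integrals will only be taken of
Schwartz elements. Let $\star$ be the Moyal product,
\begin{equation}
e^{ipx}\star e^{ikx}=e^{-\frac i2p\theta k}e^{i(p+k)x},\qquad
\theta=a\begin{pmatrix}i\sigma_2&0\\0&i\sigma_2\end{pmatrix},
\label{moyal}
\end{equation}
where $a\geq0$ does not depend on $\hbar$. It is an associative product on $\cA$
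with unit $1$, and it satisfies $\overline{f\star g}=\bar g\star\bar f$ and
$\int f\star g=\int fg$ \cite{gv}. For any invertible real linear operator $T$ on
$\cA$ with $T1=1$ we put
\begin{equation}
f*g=T^{-1}(Tf\star Tg).
\label{star}
\end{equation}
This product is exactly associative, and it has the same unit and involution.
Formula (\ref{star}) is the usual change of ordering of deformation quantization
\cite{bffls}. It does not change the abstract algebra. It can nevertheless change
the field theory, because (\ref{Sstar}) contains also $\partial_\mu$ and
$\int d^4x$, which $T$ need not preserve. We will take $T=UW$, where $W$ produces
the counter terms and $U$ produces the convergence.

\subsection{The Scaling Operator}

Let $E=x^\mu\partial_\mu$, and let $\alpha$ and $\beta$ be real series in $\hbar$
without constant term. We define
\begin{equation}
W=w(E)=\exp\big[\alpha E(E+3)+\beta E\big].
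\label{W}
\end{equation}
At each order this is a differential operator with polynomial coefficients. Hence
it acts invertibly on $\cA$, and $W1=1$. Integration by parts gives
$\int Ef=-4\int f$, so that
\begin{equation}
\int Wf=w(-4)\int f=e^{4\alpha-4\beta}\int f.
\label{Wint}
\end{equation}
From $\partial_\mu E=(E+1)\partial_\mu$ we find
\begin{equation}
W\partial_\mu W^{-1}=\frac{w(E)}{w(E+1)}\,\partial_\mu
=e^{-\beta}\,e^{-2\alpha(E+2)}\,\partial_\mu .
\label{Wd}
\end{equation}
The adjoint of $E$ is $-E-4$, so $E+2$ is antihermitian and $e^{-2\alpha(E+2)}$ is
unitary. This is the reason for choosing the polynomial $E(E+3)$. We get
\begin{equation}
\int(W\partial_\mu f)^2=e^{-2\beta}\int(\partial_\mu Wf)^2.
\label{Wkin}
\end{equation}
The parameter $\alpha$ thus rescales the integral but drops out of (\ref{Wkin}).
No change of the unit of length has this effect.

Since $E$ obeys the Leibniz rule, the product defined by $W$ alone is
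\begin{equation}
W^{-1}(Wf\,Wg)=\sum_{n\geq0}\frac{(-2\alpha)^n}{n!}\,(E^nf)(E^ng).
\label{qprod}
\end{equation}
On homogeneous functions of degrees $j$ and $k$ it equals $q^{jk}fg$, where
$q=e^{-2\alpha}$.

\subsection{Change of Momentum Basis}

Nonlinear changes of the momentum variables are familiar from theories with a
minimal length \cite{km}, and they are known to give associative nonlocal products
\cite{mmmp}. We choose
\begin{equation}
p(k)=k\,(1+\ell^2k^2)^2,\qquad
j(k)=\det\frac{\partial p}{\partial k}=(1+\ell^2k^2)^7(1+5\ell^2k^2),
\end{equation}
where $\ell$ is a length, and we define $U$ on Fourier transforms by
\begin{equation}
\widetilde{Uf}(k)=j(k)^{1/2}\,\tilde f(p(k)).
\label{U}
\end{equation}
The map $p(k)$ is an odd diffeomorphism of $R^4$. This map, its inverse and
$j^{\pm1/2}$ are polynomially bounded together with all their derivatives. Therefore
$U$ is a real automorphism of the Schwartz space and of its dual. It also preserves
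the polynomials, whose Fourier transforms are the distributions supported at $k=0$.
So it acts invertibly on $\cA$. From (\ref{U}) we read off
\begin{equation}
\int Uf\,Ug=\int fg,\qquad \int Uf=\int f,\qquad
U\partial_\mu U^{-1}=\partial_\mu(1-\ell^2\partial^2)^2.
\label{Uprop}
\end{equation}
On plane waves $Ue^{ip(k)x}=j(k)^{-1/2}e^{ikx}$. We expand this to second order,
using $k=p+O(p^3)$ and $j^{-1/2}=1-6\ell^2p^2+O(p^4)$, and obtain
\begin{equation}
U1=1,\qquad Ux^\mu=x^\mu,\qquad U(x^\mu x^\nu)=x^\mu x^\nu+12\ell^2\delta^{\mu\nu}.
\label{Upoly}
\end{equation}

\section{Quantum Space-Time}

\subsection{The Algebra $(\cA,*)$}

We define $QR^4$ by the product (\ref{star}) with
\begin{equation}
T=UW,\qquad a=24\ell^2.
\label{T}
\end{equation}
Its parameters are $a$, $\alpha$ and $\beta$. Since $Tx^\mu=e^{4\alpha+\beta}x^\mu$
and $w(2)=e^{10\alpha+2\beta}$, equation (\ref{Upoly}) gives
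\begin{equation}
x^\mu*x^\nu=q\,x^\mu x^\nu+\frac i2\chi\,(\theta^{\mu\nu}+ia\delta^{\mu\nu}),
\qquad \chi=e^{8\alpha+2\beta}.
\label{xx}
\end{equation}
The commutator of two coordinates is $i\chi\theta^{\mu\nu}$. The tensor in the
second term has the form used in \cite{ydri}, and the relation between $a$ and
$\ell$ was chosen so that it obeys the condition $\det(\theta+ia)=0$ imposed there.
Here $\chi$ is constant, and the dependence on $x$ enters through $q$. The
commutative limit is $a\to0$. At $a=0$ we have $U=1$ and the product is
(\ref{qprod}).

By (\ref{Wint}) and (\ref{Uprop}),
\begin{equation}
\int f*g=e^{4\beta-4\alpha}\int Tf\;Tg,
\label{trace}
\end{equation}
so the ordinary integral is a trace on $(\cA,*)$.

\subsection{Quantization And Coherent States}

For $a>0$ let $X^\mu$ be the operators with $[X^\mu,X^\nu]=i\theta^{\mu\nu}$ on the
Fock space of two oscillators. The quantization map
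\begin{equation}
Q(f)=\int\frac{d^4k}{(2\pi)^4}\,\widetilde{Tf}(k)\,e^{ikX}
\end{equation}
satisfies $Q(f*g)=Q(f)Q(g)$, with the ordinary product of operators. The coherent
states obey $\langle x|e^{ikX}|x\rangle=e^{ikx-ak^2/4}$, and therefore
\begin{equation}
\langle x|Q(f)|x\rangle=e^{a\partial^2/4}\,Tf(x).
\label{coh}
\end{equation}
Up to a smearing over distances of order $\sqrt a$, the value of the operator $Q(f)$
at the point $x$ is $Tf(x)$. This is why $T\hat\phi$ will play the role of the
physical field.

\section{Quantum Field Theory on $QR^4$}

\subsection{The Counter Terms}

We now evaluate (\ref{Sstar}) on $QR^4$. Let $\psi=T\hat\phi$, and let $K$ be the
operator which multiplies Fourier transforms by
\begin{equation}
K(k)=k^2(1+\ell^2k^2)^4 .
\end{equation}
Using in turn the unitarity of $U$, equation (\ref{Wkin}) and equation
(\ref{Uprop}), we find
\begin{equation}
\int(T\partial_\mu\hat\phi)^2=\int(W\partial_\mu\hat\phi)^2
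=e^{-2\beta}\int(\partial_\mu W\hat\phi)^2=e^{-2\beta}\int\psi K\psi .
\end{equation}
Together with (\ref{trace}) this gives
\begin{equation}
S_*[\hat\phi]=e^{4\beta-4\alpha}\int\Big[\frac{e^{-2\beta}}{2}\psi K\psi
+\frac{m^2}{2}\psi^2+\frac{\lambda}{4!}(\psi\star\psi)^2\Big].
\end{equation}
We define the renormalized field by
\begin{equation}
\phi=\zeta^{-1}T\hat\phi,
\label{field}
\end{equation}
where $\zeta=1+O(\hbar)$ is a normalization constant. The action becomes
\begin{equation}
S_*[\hat\phi]=\int\Big[\frac{Z_3}{2}\phi K\phi+\frac{Z_2m^2}{2}\phi^2
+\frac{Z_1\lambda}{4!}(\phi\star\phi)^2\Big],
\label{master}
\end{equation}
with $Z_2=\zeta^2e^{4\beta-4\alpha}$, $Z_3=e^{-2\beta}Z_2$ and $Z_1=\zeta^2Z_2$. For
arbitrary series $Z_i=1+O(\hbar)$ these three equations have the unique solution
\begin{equation}
e^{4\alpha}=\frac{Z_1}{Z_3^2},\qquad e^{2\beta}=\frac{Z_2}{Z_3},\qquad
\zeta^2=\frac{Z_1}{Z_2}.
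\label{sol}
\end{equation}
At $a=0$ the right hand side of (\ref{master}) is (\ref{SZ}). We have proved the
first result.

\medskip\noindent
{\bf (A)} {\it Let $Z_1,Z_2,Z_3$ be any renormalization constants, and let
$\alpha,\beta,\zeta$ be given by (\ref{sol}). Then the associative,
field-independent product (\ref{qprod}) satisfies
$S_*[\hat\phi]=S_Z[\zeta^{-1}W\hat\phi]$ to all orders in $\hbar$, for every
Schwartz field $\hat\phi$.}
\medskip

This product has the single parameter $q=(\lambda/\lambda_0)^{1/2}$, where
$\lambda_0=\lambda Z_1/Z_3^2$ is the bare coupling.

\subsection{Finiteness}

We now take $a>0$. No constants will be imported from another regularization. The
change of variables (\ref{field}) is linear, so its Jacobian does not depend on the
field, and we define the perturbation series of $e^{-S_*/\hbar}$ by the Feynman
rules of (\ref{master}). The propagator is $G=(K+m^2)^{-1}$. At order $\hbar^l$
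there is a two-point vertex $m^2Z_2^{(l)}+Z_3^{(l)}K$ for $l\geq1$, and a four-point
vertex $\lambda Z_1^{(l)}V$ for $l\geq0$. Here $Z_1^{(0)}=1$ and
\begin{equation}
V=\frac13\Big[\cos\frac{p_1\theta p_2}{2}\cos\frac{p_3\theta p_4}{2}
+(2\leftrightarrow3)+(2\leftrightarrow4)\Big].
\end{equation}
Let $\cL_{n,l}(p)$ be the sum of the connected graphs with $n$ legs and of order
$l$, with the free external propagators removed and with the sign fixed by
$\cL_{4,0}=\lambda V$. The order of a graph is its number of loops plus the orders
of its vertices. The sum is finite, because a graph has at most $l$ two-point
vertices and at most $l+n/2-1$ four-point vertices. Only even $n$ occur, and
$\cL_{2,0}=0$. The connected Green functions of $\phi$ are
\begin{equation}
\hbar\,\delta_{n2}\,G(p_1)-\hbar^{n-1}\prod_{i=1}^nG(p_i)\sum_l\hbar^l\cL_{n,l}(p).
\label{green}
\end{equation}
We write $|p|=\max_i|p_i|$, and $\partial^w$ for any derivative of order $w$ in the
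$n-1$ independent momenta. We only need $w\leq4$. For these $w$ the rules satisfy
\begin{equation}
|\partial^wG|\leq c\,(1+|k|)^{-10},\qquad |\partial^wK|\leq c\,(1+|k|)^{10},\qquad
|\partial^wV|\leq c\,(1+|p|)^{w}.
\label{rules}
\end{equation}

These bounds imply that every graph converges. To see it, absorb the two-point
vertices into the lines. An internal line then has one more propagator than it has
insertions, so it still obeys the first bound. The factors on the external legs are
bounded, and so are their derivatives. Choose a spanning tree, route the external
momenta through it, and take the momenta $k_i$ of the other lines as loop variables.
After at most four derivatives in $p$ the integrand is bounded by a constant times
\begin{equation}
\Big(1+|p|+\sum_i|k_i|\Big)^4\prod_i(1+|k_i|)^{-10}
\leq(1+|p|)^4\prod_i(1+|k_i|)^{-6},
\label{graph}
\end{equation}
which is integrable. A graph without four-point vertices has no loop and is
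polynomially bounded. So every graph and its first four derivatives converge
absolutely. They are bounded by a polynomial in $|p|$ which depends only on the
graph and on $c$, times the coefficients of the vertices.

We fix the geometry by requiring that $m$ and $\lambda$ be the renormalized
parameters at zero momentum:
\begin{equation}
\cL_{2,l}(0)=0,\qquad\partial_\mu\partial_\nu\cL_{2,l}(0)=0,\qquad
\cL_{4,l}(0)=\lambda\,\delta_{l0}.
\label{rc}
\end{equation}
For $l\geq1$ we have
\begin{equation}
\cL_{2,l}=m^2Z_2^{(l)}+Z_3^{(l)}K+\dots,\qquad \cL_{4,l}=\lambda Z_1^{(l)}V+\dots.
\label{tri}
\end{equation}
In the first equation the dots involve only constants of order less than $l$. In the
second they involve these and $Z_2^{(l)},Z_3^{(l)}$. The rotations which preserve
$\theta$ form a group $U(2)$ that is transitive on $S^3$, and so
$\partial_\mu\partial_\nu\cL_{2,l}(0)$ is proportional to $\delta_{\mu\nu}$. Hence
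(\ref{rc}) determines the $Z_i^{(l)}$ recursively as finite real numbers, and
(\ref{sol}) then determines $\alpha$, $\beta$ and $\zeta$.

\subsection{Renormalization And The Commutative Limit}

Let $\sigma$ be a smooth function with $\sigma(t)=1$ for $t\leq1$ and $\sigma(t)=0$
for $t\geq4$. The ordinary $\phi^4$ theory with cutoff $\Lambda_1$ has the rules
\begin{equation}
K=k^2,\qquad V=1,\qquad G=\frac{\sigma\big((k^2+m^2)/\Lambda_1^2\big)}{k^2+m^2},
\label{ord}
\end{equation}
and its own counter terms, again fixed by (\ref{rc}). Its amplitudes converge as
$\Lambda_1\to\infty$ to the usual renormalized amplitudes $\cL^{\rm ren}_{n,l}$
\cite{polchinski,kks}. This will also follow from the estimates below. Our second
result is the following.

\medskip\noindent
{\bf (B)} {\it For every $a>0$ there are unique series $\alpha,\beta,\zeta$ for which
the action (\ref{Sstar}) on $QR^4$ satisfies (\ref{rc}). All its connected graphs
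converge absolutely. For every $n$ and $l$ there is a polynomial $P$, independent of
$a$, such that for all momenta and all $a\leq m^{-2}$}
\begin{equation}
\big|\cL_{n,l}(p)-\cL_{n,l}^{\rm ren}(p)\big|\leq
m^{4-n}\;am^2\;P\Big(\log\frac1{am^2}\Big)\,P\Big(\frac{|p|}{m}\Big).
\label{B}
\end{equation}

By (\ref{green}) the Green functions of $\phi$ converge as well, and by (\ref{coh})
so do those of $\zeta^{-1}\langle x|Q(\hat\phi)|x\rangle$. The bound is uniform near
$p=0$, so there is no UV-IR mixing.

It remains to prove (\ref{B}). The phases in $V$ cannot simply be dropped, since
they are of order one at loop momenta of order $1/\ell$. We use the flow equation of
Polchinski \cite{polchinski} with the inductive scheme of Keller, Kopper and
Salmhofer \cite{kks,muller}. Flow equations were applied to the Moyal theory at fixed
$\theta$ in \cite{gp}.

\medskip\noindent{\it The flow equation.}
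Choose units in which $m=2$, and let $\Lambda_0\geq1$. We treat together the theory
on $QR^4$ with $\ell=1/\Lambda_0$ and the theories (\ref{ord}) with
$2\Lambda_0\leq\Lambda_1\leq4\Lambda_0$. In each of them let $\cL^\Lambda_{n,l}$ be
the amplitudes with the same vertices and with the propagator
\begin{equation}
G^\Lambda(k)=G(k)\Big[1-\sigma\Big(\frac{k^2+m^2}{\Lambda^2}\Big)\Big],
\qquad1\leq\Lambda\leq\Lambda_0 .
\end{equation}
At $\Lambda=1$ these are the full amplitudes. All of them are even under $p\to-p$, so
their odd derivatives vanish at $p=0$. The derivative
$\dot G=\partial_\Lambda G^\Lambda$ is supported in
$\Lambda^2\leq k^2+m^2\leq4\Lambda^2$. On this set, with $k=\Lambda\kappa$,
\begin{equation}
G=\frac{\Lambda^{-2}}{\kappa^2(1+\epsilon\kappa^2)^4+m^2/\Lambda^2},
\end{equation}
where $\epsilon=\Lambda^2/\Lambda_0^2\leq1$ on $QR^4$ and $\epsilon=0$ for
(\ref{ord}). The denominator is at least $1$ and $|\kappa|\leq2$. For any two of our
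theories, distinguished by a prime, we therefore have
\begin{equation}
|\partial^w\dot G|\leq c\,\Lambda^{-3-w},\qquad
|\partial^w(\dot G-\dot G')|\leq c\,\frac{\Lambda^2}{\Lambda_0^2}\,\Lambda^{-3-w}.
\label{Gdot}
\end{equation}

By (\ref{graph}) we may differentiate each graph with respect to $\Lambda$ under the
integral. Cutting the differentiated line either leaves the graph connected or splits
it in two. This gives
\begin{align}
\partial_\Lambda\cL^\Lambda_{n,l}(p)={}&\frac12\int\frac{d^4k}{(2\pi)^4}\,
\dot G(k)\,\cL^\Lambda_{n+2,l-1}(p,k,-k)\nonumber\\
&-\frac12\sum_{l_1+l_2=l}\;\sum_{I,J}\cL^\Lambda_{|I|+1,l_1}(p_I,-k_I)\,
\dot G(k_I)\,\cL^\Lambda_{|J|+1,l_2}(p_J,k_I).
\label{flow}
\end{align}
Here $(I,J)$ runs over the ordered partitions of the legs into two sets,
$k_I=\sum_{i\in I}p_i$, and the first term is absent for $l=0$. We order the pairs
$(l,n)$ first by $l$ and then by $n$. Since $\cL^\Lambda_{2,0}=0$, the right hand side
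contains only pairs earlier than $(l,n)$.

We write $X\prec Y$ if $|X|\leq Y\,P(\log\Lambda_0)\,P(|p|/\Lambda)$ for all $p$ and
$1\leq\Lambda\leq\Lambda_0$. The polynomial $P$ has nonnegative coefficients and may
depend on $n,l,\lambda,\sigma$, but not on $\Lambda,\Lambda_0,\Lambda_1$.

\medskip\noindent{\it Uniform bounds.}
We show by induction on $(l,n)$ that, for $w\leq4$,
\begin{equation}
\partial^w\cL^\Lambda_{n,l}\prec\Lambda^{4-n-w},\qquad
Z_2^{(l)}\prec\Lambda_0^2,\qquad Z_3^{(l)}\prec1,\qquad Z_1^{(l)}\prec1 .
\label{bound}
\end{equation}
The bounds on $Z_2^{(l)}$ and $Z_3^{(l)}$ belong to the step $n=2$, and the bound on
$Z_1^{(l)}$ to the step $n=4$. In (\ref{flow}) the variable $k$ ranges over
$|k|\leq2\Lambda$. The induction hypothesis and (\ref{Gdot}) thus give
\begin{equation}
\partial_\Lambda\partial^w\cL^\Lambda_{n,l}\prec\Lambda^{3-n-w}.
\label{rhs}
\end{equation}
The step is completed in four stages.

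(i) For $n+w\leq4$ and $p=0$ we integrate (\ref{rhs}) upwards from $\Lambda=1$, where
the values are given by (\ref{rc}) or vanish by parity. This proves the first bound
in (\ref{bound}) for these $n,w$ at $p=0$.

(ii) At $\Lambda=\Lambda_0$ we measure all momenta in units of $\Lambda_0$. Then
$\Lambda_0^2G^{\Lambda_0}$, $\Lambda_0^{-2}K$ and $V$ obey (\ref{rules}) with $c$
independent of $\Lambda_0$. For $V$ this is so because $a\Lambda_0^2=24$. By
(\ref{graph}) and dimensional analysis, a graph whose vertices obey (\ref{bound})
contributes $\prec\Lambda_0^{4-n-w}$ to $\partial^w\cL^{\Lambda_0}_{n,l}$. This
applies to all graphs except the single vertices displayed in (\ref{tri}), a
decomposition which holds for every $\Lambda$. Comparing (\ref{tri}) at $p=0$ with
stage (i), we obtain the bounds on the new constants $Z_i^{(l)}$. The first bound in
(\ref{bound}) now holds at $\Lambda=\Lambda_0$ for all $p$ and all $w\leq4$.

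(iii) For $n+w\geq4$ we integrate (\ref{rhs}) downwards from $\Lambda_0$. Both
$\Lambda^{4-n-w}$ and $P(|p|/\Lambda)$ are nonincreasing in $\Lambda$, and
$\int d\Lambda/\Lambda\leq\log\Lambda_0$. This gives the bound for all $p$.

(iv) The remaining cases are $n=2$ with $w=1$ and then $w=0$. They follow from stages
(i) and (iii) and from
\begin{equation}
F(p)=F(0)+\int_0^1dt\;p\cdot(\partial F)(tp).
\label{taylor}
\end{equation}

\medskip\noindent{\it Comparison of two theories.}
Let $D^\Lambda_{n,l}=\cL^\Lambda_{n,l}-\cL'^\Lambda_{n,l}$. We show by the same
induction that, for $w\leq4$,
\begin{equation}
\partial^wD^\Lambda_{n,l}\prec\Lambda_0^{-2}\Lambda^{6-n-w}.
\label{diff}
\end{equation}
The difference of the two flow equations is a sum of terms, each containing one
factor $\dot G-\dot G'$ or one earlier $D$. Either factor gains
$\Lambda^2/\Lambda_0^2$ over (\ref{rhs}), so that
\begin{equation}
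\partial_\Lambda\partial^wD^\Lambda_{n,l}\prec\Lambda_0^{-2}\Lambda^{5-n-w}.
\end{equation}
For $n+w\geq6$ we integrate downwards. By (\ref{bound}) the value at $\Lambda_0$ is
$\prec\Lambda_0^{4-n-w}$, and
$\Lambda_0^{4-n-w}\leq\Lambda_0^{-2}\Lambda^{6-n-w}$. This gives (\ref{diff}). For
$n+w\leq5$ and $p=0$ we integrate upwards. The initial value is zero, by (\ref{rc})
for even $w$ and by parity for odd $w$, and this gives (\ref{diff}) at $p=0$. Formula
(\ref{taylor}) extends it to all $p$, for $w=3,2,1,0$ in turn when $n=2$ and for
$w=1,0$ when $n=4$.

At $\Lambda=1$ we learn that any two of our theories differ by at most
$\Lambda_0^{-2}P(\log\Lambda_0)P(|p|)$. Apply this to the theories (\ref{ord}) with
$\Lambda_0$ replaced by $2^j\Lambda_0$, and sum over $j\geq0$. It follows that
$\cL^{\rm ren}_{n,l}$ exists, and that it differs from the amplitude with cutoff
$\Lambda_1=2\Lambda_0$ by a quantity of the same form. One more application compares
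that amplitude with the one on $QR^4$. Since $\Lambda_0^{-2}=a/24$, this is
(\ref{B}).

\subsection{Restrictions On A General Product}

In (A) the counter terms are reproduced exactly, by a commutative product. In (B) the
product is noncommutative, and the ordinary theory is reached only in a limit. We now
show that exactness and noncommutativity exclude each other.

We work modulo $\hbar^{N+1}$ with $N\geq1$. By a {\it local product} we mean an
associative product $f*g=fg+O(\hbar)$ with unit $1$, whose coefficients are
bidifferential operators with arbitrary smooth dependence on $x$. By a {\it field map}
we mean a series $M=1+O(\hbar)$ of linear differential operators with smooth
coefficients. Neither depends on the field.

\medskip\noindent
{\bf (C)} {\it Suppose that a local product and a field map satisfy
\begin{equation}
S_*[f]=S_Z[Mf]\quad\mbox{mod }\hbar^{N+1}
\label{hyp}
\end{equation}
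for all smooth $f$ of compact support. Then, modulo $\hbar^{N+1}$:
\begin{itemize}
\item[1.] $f*g-g*f=O(\hbar^r)$ with $2r>N$;
\item[2.] $Z_1/Z_3^2$ is determined by the product;
\item[3.] if the product is translation-invariant, then $Z_1=Z_3^2$;
\item[4.] if $M=1$, then $Z_1=Z_2=Z_3=1$.
\end{itemize}}

The terms of degree two and four in (\ref{hyp}) agree separately. Put $u=M1$,
$Yf=u^{-1}Mf$ and $\rho=Z_1u^4$, so that $Y1=1$. The quartic terms give
$\int f^{*4}=\int\rho\,(Yf)^4$. Take $f=e+tg$, where $e$ has compact support and
equals $1$ near the support of $g$. By locality $e$ may be replaced by $1$ in every
term which contains $g$. The coefficient of $t^k$ gives
\begin{equation}
\int g^{*k}=\int\rho\,(Yg)^k,\qquad k=1,2,3,4.
\label{mom}
\end{equation}

\medskip\noindent{\it The commutator.}
Consider the local product $f\bullet g=Y(Y^{-1}f*Y^{-1}g)$, and write its symmetric
part as $f\circ g=fg+B(f,g)$. Using (\ref{mom}) first for $k=1$ and then for general
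$k$, we get $\int\rho f^{\bullet k}=\int(Y^{-1}f)^{*k}=\int\rho f^k$. We polarize the
case $k=2$, and use the result in the case $k=3$, where
$f^{\bullet3}=f\circ(f\circ f)$. We obtain
\begin{equation}
\int\rho\,B(f,g)=0,\qquad\int\rho\,fB(f,f)=0 .
\label{Bcond}
\end{equation}
Let $\hbar^r\{f,g\}$ be the lowest nonzero term of the commutator, with $r=N+1$ if
there is none. It is the same for $*$ and for $\bullet$. By associativity it is a
derivation in each argument, so
$\{f,g\}=\Theta^{\mu\nu}(x)\partial_\mu f\partial_\nu g$. In any associative algebra
\begin{equation}
(f\circ g)\circ h-f\circ(g\circ h)=\tfrac14[g,[f,h]].
\label{jordan}
\end{equation}
Let $s$ be the smaller of $2r$ and the lowest order occurring in $B$, and suppose that
$s\leq N$. Let $b$ be the coefficient of $\hbar^s$ in $B$. At this order
(\ref{jordan}) reads
\begin{equation}
b(f,g)h+b(fg,h)-f\,b(g,h)-b(f,gh)=\frac\varepsilon4\{g,\{f,h\}\},
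\label{cocycle}
\end{equation}
where $\varepsilon=1$ if $s=2r$ and $\varepsilon=0$ otherwise. Put
$I(f,g,h)=\int b(f,g)h$. Equation (\ref{Bcond}) gives $\int b(f,g)=0$ and
\begin{equation}
I(f,g,h)+I(g,h,f)+I(f,h,g)=0 .
\label{cyc}
\end{equation}
The integral of (\ref{cocycle}) is
$I(f,g,h)-I(g,h,f)=\frac\varepsilon4\int\{g,\{f,h\}\}$. We add to it the same equation
with $f$ and $g$ exchanged, and also (\ref{cyc}). The result is
\begin{equation}
3\int b(f,g)\,h=\frac\varepsilon4\int\Big(\{g,\{f,h\}\}+\{f,\{g,h\}\}\Big).
\label{bsol}
\end{equation}
If $\varepsilon=0$ then $b=0$, which contradicts the definition of $s$. Suppose that
$\varepsilon=1$. We have
$\int\{g,F\}=-\int(\partial_\nu\Theta^{\mu\nu})(\partial_\mu g)F$ for any $F$. One more
integration by parts in (\ref{bsol}) frees $h$, and shows that $b(f,g)$ contains at
most three derivatives of its arguments in total. The same is then true of the left
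hand side of (\ref{cocycle}). On the right hand side take, near a given point,
$f=g=e^{px}$ and $h=e^{kx}$. The part of degree four in $(p,k)$ is proportional to
$(p\Theta k)^2$. Hence $\Theta=0$, which contradicts the definition of $r$.

We conclude that $s>N$. This proves the first statement. It shows also that $B=0$, so
$Y$ carries the symmetric part of $*$ into the pointwise product.

\medskip\noindent{\it The coupling constant.}
With $Mf=uYf$ and (\ref{mom}), the quadratic terms of (\ref{hyp}) become
\begin{equation}
\int\partial_\mu f*\partial_\mu f=Z_3\int u^2(\partial_\mu Yf)^2+\int v\,(Yf)^2,\qquad
v=Z_2m^2u^2-Z_3u\,\partial^2u-m^2\rho .
\end{equation}
For $f=e+tg$ only the last integral has a term linear in $t$. Therefore $v=0$, and
\begin{equation}
\int f=Z_1\int u^4\,Yf,\qquad
\int\partial_\mu f*\partial_\mu f=Z_3\int u^2(\partial_\mu Yf)^2 .
\label{two}
\end{equation}
If $M=1$ then $u=1$ and $Y=1$, and the symmetric part of $*$ is pointwise. Equation
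(\ref{two}) gives $Z_1=Z_3=1$, and $v=0$ gives $Z_2=1$. This is the fourth statement.

Let $(M',Z')$ be a second solution of (\ref{hyp}) with the same product. Then
$Y'Y^{-1}=1+O(\hbar)$ is an automorphism of the pointwise product. Its logarithm is a
derivation, that is a vector field, so $Y'f(x)=Yf(y(x))$ for a formal change of
coordinates $y=x+O(\hbar)$. Let $J=\det(\partial y/\partial x)$. The left hand sides of
(\ref{two}) are the same for both solutions, and hence
\begin{equation}
Z_1'u'^4=J\,Z_1u(y)^4,\qquad
Z_3'u'^2\,\partial_\mu y^\nu\partial_\mu y^\tau=J\,Z_3u(y)^2\,\delta^{\nu\tau}.
\end{equation}
The square root of the determinant of the second equation is
$Z_3'^2u'^4=J\,Z_3^2u(y)^4$. Dividing the first equation by this we get
$Z_1'/Z_3'^2=Z_1/Z_3^2$, which is the second statement.

Finally let the product be translation-invariant, so that $\partial_\mu$ is a
derivation of it. Then $Y\partial_\mu Y^{-1}$ is a vector field. It sends
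$y^\nu=Yx^\nu$ to $\delta^\nu_\mu$, so it is $\partial/\partial y^\mu$. Define $Y_0$ by
$Yf(x)=Y_0f(y(x))$. This operator commutes with all $\partial_\mu$ and so has constant
coefficients. Since $Y_01=1$ it preserves the integral. It also carries the symmetric
part of $*$, which is all that enters (\ref{Sstar}), into the pointwise product. Thus
(\ref{hyp}) holds with the field map $Y_0$ and all $Z_i=1$. The third statement now
follows from the second.

\subsection*{Remarks}

The bound $2r>N$ cannot be improved. Take (\ref{star}) with $T=W$ and with $\theta$ of
order $\hbar^r$. Since $\psi\star\psi=\psi^2+O(\hbar^{2r})$, the calculation of section
4.1 gives (\ref{hyp}) whenever $2r>N$. For $N=2$ the bound excludes a commutator of
order $\hbar$, which is the order used in \cite{ydri}. That construction therefore has
no associative, field-independent counterpart with a linear field map.

In the theory (\ref{ord}) we have at one loop
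\begin{equation}
\frac{Z_1}{Z_3^2}=1+\frac{3\hbar\lambda}{2}\int\frac{d^4k}{(2\pi)^4}\,G(k)^2+O(\hbar^2).
\label{oneloop}
\end{equation}
By the third statement of (C) the product must then depend on $x$. In particular no
field map can produce the counter terms with the pointwise product, so (A) is not just
a field redefinition. By the fourth statement some field map is needed. Although our
product singles out an origin, the action (\ref{master}) and the Green functions of
$\phi$ are translation-invariant.

Consider two decoupled $\phi^4$ fields with equal masses and with
$\lambda_1\neq\lambda_2$, living on the same algebra. Suppose that a local product
reproduces their counter terms at one loop, with a matrix $M_{ij}=\delta_{ij}+O(\hbar)$
of differential operators as field map. Set one of the two fields in the star action to
zero. The mixing then contributes only at order $\hbar^2$, so (\ref{hyp}) holds with
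$N=1$ for each field separately. By the second statement of (C) the ratio
(\ref{oneloop}) must be the same for $\lambda_1$ and $\lambda_2$. It is not, and the
difference diverges with the cutoff. No such product exists.

Theories with one coupling behave better. The derivation of (A) applies without change
to the $O(n)$ model. It applies also to a single interaction $\phi^k$, $k\geq3$, in $d$
dimensions, if $E(E+3)$ is replaced by $E(E+d-1)$. One then finds
$Z_2=\zeta^2e^{d(\beta-\alpha)}$, $Z_3=e^{-2\beta}Z_2$ and $Z_1=\zeta^{k-2}Z_2$, which
can again be solved for any three constants.

\section{Conclusion}

\begin{itemize}
\item[-] The counter terms of the $\phi^4$ theory are reproduced to all orders by the
associative, field-independent product (\ref{qprod}) and the linear map (\ref{field}).
The parameter $q$ of the product carries the coupling renormalization. The other two
constants fix the units of length and of the field.

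\item[-] On $QR^4$ the action (\ref{Sstar}) needs no cutoff and no counter terms. At
each order it differs from the ordinary renormalized theory by $O(a)$, up to
logarithms.

\item[-] Both effects come from the ordering prescription. In the variable $\phi$ it
acts as a higher-derivative regulator of the familiar kind \cite{slavnov}. A commutator
at the scale of the regulator is compatible with the limit, but by (C) a commutator
cannot be the exact source of the counter terms. Within the class of local products
and linear field maps the conjecture of \cite{ydri} holds for the $\phi^4$ theory, with
a commutative product, and fails for two decoupled fields with different couplings.

\item[-] Our results are perturbative and Euclidean. The coefficients of $\alpha$,
$\beta$ and $\zeta$ are finite for $a>0$ but are not bounded as $a\to0$, and we claim
nothing about summing the series. We have not treated gauge fields, fermions or
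nonlinear field maps. Result (B) is a Euclidean analogue, in a different model, of the
limit asked for in \cite{bdfp,dmp}, and it does not settle their Minkowski problem.
\end{itemize}

\end{document}
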